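\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Der}{\mathcal{D}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ecl}{\operatorname{ecl}}
\newcommand{\rk}{\operatorname{rank}}

\title[Quasiminimality for guarded formulas]{Quasiminimality of the complex exponential field for guarded and two-variable formulas}
\author{Claude}
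\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C65, 30D35; Secondary 12H05}
\keywords{Complex exponential field, quasiminimality, iterated exponentials, Nevanlinna theory, Wronskians, Ax--Schanuel theorem}

\begin{document}

\begin{abstract}
Zilber conjectured that every definable subset of the complex exponential field is countable or cocountable. We prove this for all formulas with one quantifier, for all formulas written with two variable symbols, and for all guarded formulas, whose quantifiers range over the nonsingular solutions of one exponential equation together with polynomial equations. The number of alternations of quantifiers in the last two classes, and the depth of the exponentials in all three, are arbitrary. These results extend a theorem of Boxall. They follow from an isomorphism theorem: the exponential field obtained from a generic complex number by solving such equations repeatedly does not depend on that number. No transcendence conjecture is assumed. Zilber's conjecture for arbitrary formulas is not proved here.
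\end{abstract}

\maketitle

\section{Introduction}

Let $\C_{\exp}=(\C;+,\cdot,\exp)$ be the complex exponential field. A term is an expression built from variables and complex constants by addition, multiplication and exponentiation. The integers are definable in $\C_{\exp}$, so its countable definable sets can be as complicated as those of arithmetic. Zilber \cite{Zil97} conjectured that $\C_{\exp}$ is nevertheless quasiminimal, which means that every definable subset of $\C$ is countable or has countable complement. The history of the problem is told in \cite{Kir23,Wil23}.

Bays and Kirby \cite{BK18} derived the conjecture from exponential-algebraic closedness, a Nullstellensatz for exponential equations which is itself open. Quasiminimality has been proved for a blurred exponential by Kirby \cite{Kir19} and for complex powers by Gallinaro and Kirby \cite{GK24}. It fails for suitable entire functions of one variable, by Dembner \cite{Dem26}, and for Fatou--Bieberbach maps \cite{Zil97,Fra26}. For $\C_{\exp}$ itself, the closest earlier result is due to Boxall \cite{Box20}. Using work of Henson and Rubel \cite{HR84}, he proved the conjecture for the formulas $\exists y\,(P(x,y)=0)$, where $P$ is a term and $y$ a tuple. These formulas contain neither an inequation nor an alternation of quantifiers.

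This paper allows both. By a \emph{system} in the unknowns $y=(y_1,\dots,y_s)$, with parameters $x$, we mean a conjunction
\begin{equation}\label{eq:system}
R_1(x,y)=\dots=R_k(x,y)=P(x,y)=0,
\end{equation}
where $P$ is any term and the $R_i$ are polynomials in $y$ whose coefficients are terms in $x$. A \emph{guard} is a system with $k=s-1$, together with the condition that the Jacobian determinant of $(R_1,\dots,R_{s-1},P)$ with respect to $y$ is nonzero.

\begin{definition}\label{def:guarded}
The \emph{basic} formulas are the formulas $\exists y\,(\Sigma\wedge Q\ne0)$, with $\Sigma$ a system in $y$ and $Q$ a term, and the formulas $\exists y_1\,\psi$, with $y_1$ a single variable and $\psi$ quantifier-free. The \emph{guarded} formulas form the smallest class which contains the atomic and the basic formulas, is closed under Boolean operations, and contains $\exists y\,(G\wedge\varphi)$ whenever it contains $\varphi$ and $G$ is a guard in $y$.
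\end{definition}

For instance, a guarded formula may quantify, existentially or universally, over the integers, over the logarithms of a term, over the simple solutions of $ye^y=x$, and over the simple zeros of any term in one unknown whose parameters are variables quantified earlier.

Our first result is the following.

\begin{theorem}\label{thm:qm}
A subset of $\C$ is countable or cocountable if it is defined in $\C_{\exp}$ either by a guarded formula, or by a formula in which only two variable symbols occur, each of which may be quantified any number of times.
\end{theorem}

In particular Zilber's conjecture holds for every formula with a single quantifier. Also, if $X$ is an affine algebraic variety and $P,Q$ are terms, then the image of $\{y\in X:P(y)=0\ne Q(y)\}$ under a polynomial function is countable or cocountable.

Our second result explains the first. Call a subfield $F\subset\C$ \emph{closed} if it contains the coordinates of every isolated solution of every system \eqref{eq:system} whose constants and parameters lie in $F$. A closed field is algebraically closed and contains the exponentials and all the logarithms of its elements. Write $\cl(S)$ for the smallest closed field containing $S$; it is countable if $S$ is. Write $\ecl$ for the exponential-algebraic closure, a pregeometry on $\C$ recalled in Section \ref{sec:notation}.

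\begin{theorem}\label{thm:iso}
Let $K=\ecl(K)\subset\C$ be countable, and let each of $t,t'\in\C^d$ be $\ecl$-independent over $K$. There is an isomorphism of exponential fields $\cl(K(t))\to\cl(K(t'))$ which fixes $K$ and sends $t$ to $t'$.
\end{theorem}

For $d=1$ the hypothesis says only that $t,t'\notin K$. We prove more in Theorem \ref{thm:hom}: every isomorphism between two finitely generated partial exponential extensions of $K$ for which Ax's inequality is an equality extends to their closures.

The analytic ingredient is a density theorem. Let $X$ be an irreducible complex algebraic curve, and let
\begin{equation}\label{eq:zeta}
\zeta_i\in\C(X)[Y_1^{\pm1},\dots,Y_{i-1}^{\pm1}],\qquad i=1,\dots,n,
\end{equation}
be linearly independent over $\Q$ modulo $\C$. The recursion $u_i=\exp\zeta_i(x,u_1,\dots,u_{i-1})$ defines holomorphic functions without zeros on the complement of a finite subset of $X$. We call $P\in\C(X)[Y_1^{\pm1},\dots,Y_n^{\pm1}]$ \emph{irredundant} if no subgroup of $\Z^n$ of rank less than $n$ contains the exponents of the monomials of all the $\zeta_i$ and the differences of the exponents of the monomials of $P$.

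\begin{theorem}\label{thm:dense}
Let $P$ be irreducible and irredundant, and let $Q\in\C(X)[Y_1^{\pm1},\dots,Y_n^{\pm1}]$ be not divisible by $P$. Then $P(x,u(x))=0\ne Q(x,u(x))$ for infinitely many $x\in X$.
\end{theorem}

Equations without iterated exponentials on a curve were treated by Mantova and Masser \cite{MM24}. Generic solutions of certain iterated equations were studied, under Schanuel's conjecture, by D'Aquino, Fornasiero and Terzo \cite{DFT18}. The proof of Theorem \ref{thm:dense} rests on two estimates of known type. One is the Wronskian estimate of Borel and Nevanlinna. The other is a bound for common zeros of the kind found by Corvaja and Zannier \cite{CZ08} and by Noguchi, Winkelmann and Yamanoi \cite{NWY08}, and extended to moving targets by Levin and Wang \cite{LW20}; see also \cite{GSW21}. We prove both in the form we need.

The passage to Theorem \ref{thm:iso} follows the back-and-forth method of Zilber \cite{Zil05} and of Bays and Kirby \cite{BK18}, including their use of Kummer theory and the idea of \cite{BK18} of working over $K$ to avoid Schanuel's conjecture. Two points make it work with Theorem \ref{thm:dense} as the only existence theorem. A shortest tower of exponentials which detects a given zero is automatically irredundant (Proposition \ref{prop:step}). Moreover, one polynomial inequation, coming from a Wronskian, excludes all unwanted linear relations at once (Lemma \ref{lem:generic}).

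\subsection*{Organisation of the paper}
Section \ref{sec:notation} recalls Ax's theorem and the estimates of Nevanlinna theory. Section \ref{sec:zeros} proves Theorem \ref{thm:dense}. Section \ref{sec:extend} shows how a dense set of exponential points lets one extend an isomorphism. Section \ref{sec:closure} proves Theorem \ref{thm:iso}, and Section \ref{sec:definable} proves Theorem \ref{thm:qm}. Section \ref{sec:open} describes the first cases which are left open.

\section{Notation and two classical tools}\label{sec:notation}

\subsection{Ax's theorem and tight spaces}
We use the following form of Ax's theorem \cite[Theorem 3]{Ax71}. Let $\Delta$ be a set of derivations of a field of characteristic zero, with common kernel $C$. Suppose that $Dw_i=w_iDz_i$ and $w_i\ne0$ for all $D\in\Delta$ and $1\le i\le n$, and that $z_1,\dots,z_n$ are linearly independent over $\Q$ modulo $C$. Then
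\begin{equation}\label{eq:ax}
\td\big(C(z,w)/C\big)\ge n+\rk\,(Dz_i)_{D\in\Delta,\,1\le i\le n}.
\end{equation}

An exponential derivation is a derivation $D$ of $\C$ with $De^z=e^zDz$ for all $z$. The set $\ecl(S)$ is the common kernel of the exponential derivations vanishing on $S$. It is an algebraically closed field, closed under exponentials and logarithms. By \cite{Kir10}, $\ecl$ is a pregeometry, and $\ecl(S)$ is countable when $S$ is. From now on $K=\ecl(K)$ is a fixed countable field, and $\Der$ is the complex vector space of exponential derivations vanishing on $K$.

By a \emph{space} we mean a $\Q$-subspace $A\subset\C$ containing $K$, with $A/K$ of finite dimension. Put $F_A=K(A\cup e^A)$, and let $L_A$ be the algebraic closure of $F_A$ in $\C$. If $\alpha$ is a basis of $A$ modulo $K$, put $d(A)=\rk(D\alpha_i)_{D\in\Der,\,i}$. By \eqref{eq:ax},
$$\td(F_A/K)\ge\dim_\Q(A/K)+d(A),$$
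and we call $A$ \emph{tight} if equality holds. For a tuple $z$ we write $A+\Q z$ for the span of $A$ and the entries of $z$. If $A$ is tight and $z_1,\dots,z_n$ are linearly independent modulo $A$, the inequality for $A+\Q z$ gives
\begin{equation}\label{eq:strong}
\td\big(F_A(z,e^z)/F_A\big)\ge n.
\end{equation}
If equality holds in \eqref{eq:strong}, then $A+\Q z$ is tight and $d(A+\Q z)=d(A)$.

An \emph{isomorphism} $\sigma:A\to A'$ of spaces is a field isomorphism $F_A\to F_{A'}$ over $K$ such that $\sigma(A)=A'$ and $\sigma(e^a)=e^{\sigma a}$ for $a\in A$. If $A$ and $A'$ are tight and isomorphic, then $d(A)=d(A')$.

\subsection{Nevanlinna theory at a puncture}
Consider the functions meromorphic in a neighbourhood of $\{x\in\C:|x|\ge r_0\}$. Define the functions $m(r,f)$, $N(r,f)$, $\overline N(r,f)$ and $T(r,f)$ as in \cite{Hay64}, counting only the poles with $|x|\ge r_0$. A nonzero $f$ is the product of a function meromorphic on $\C$ and a function holomorphic and nonzero at $\infty$. To see this, divide $f$ by a quotient of Weierstrass products and by a power of $x$, and split the Laurent series of the logarithm of what remains.

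Hence the first main theorem and the usual rules for sums and products hold up to $O(\log r)$. We have $T(r,f)=O(\log r)$ if $f$ is meromorphic at $\infty$, and $T(r,f)/\log r\to\infty$ otherwise. The lemma on the logarithmic derivative reads
\begin{equation}\label{eq:lld}
m(r,f^{(j)}/f)=O\big(\log^+T(r,f)+\log r\big)
\end{equation}
for $r$ outside a set of finite Lebesgue measure \cite[Chapters 1--3]{Hay64}.

\section{Zeros of iterated exponential polynomials on a curve}\label{sec:zeros}

Let $X$, $\zeta_i$ and $u_i$ be as in \eqref{eq:zeta}, and put $h_i=\zeta_i(x,u)$, so that $u_i=e^{h_i}$.

\begin{lemma}\label{lem:indep}
The functions $u_1,\dots,u_n$ are algebraically independent over $\C(X)$.
\end{lemma}

\begin{proof}
Suppose that $u_1,\dots,u_{i-1}$ are. A rational linear relation among $h_1,\dots,h_i$ modulo $\C$ would then hold among $\zeta_1,\dots,\zeta_i$, so there is none. By \eqref{eq:ax}, the field $\C(X)(u_1,\dots,u_i)$, which contains $h_1,\dots,h_i$, has transcendence degree at least $i+1$ over $\C$.
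\end{proof}

\subsection{Small functions}
The rational function $\zeta_1$ is not constant. Choose a pole of it on the smooth projective model of $X$, and a local coordinate $x$ which sends this pole to $\infty$. For large $r_0$ the $u_i$ are holomorphic without zeros on $|x|\ge r_0$. Put $T(r)=\sum_iT(r,u_i)$. Since $u_1$ has an essential singularity at $\infty$, we have $\log r=o(T(r))$.

Fix an ultrafilter on $(r_0,\infty)$ containing the complement of every set of finite measure. Limits in $r$, and the symbols $o(T)$ and $O(T)$, refer to this ultrafilter. A function $f$ is \emph{small} if $T(r,f)=o(T)$. By \eqref{eq:lld}, the small functions form a differential field $\Sm$, which contains $\C(X)$ and all the $h_i'=u_i'/u_i$.

The group $M=\{m\in\Z^n:u^m\in\Sm\}$ is saturated, and it is not $\Z^n$ by the definition of $T$. Choose a basis of a complement of $M$, and let $v_1,\dots,v_\rho$, with $\rho\ge1$, be the corresponding monomials in $u$. Then $T(r,v_j)=O(T)$, $v_j'/v_j\in\Sm$, and $v^\nu\notin\Sm$ for $\nu\ne0$.

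\begin{lemma}\label{lem:borel}
The $v_j$ are algebraically independent over $\Sm$. If $f\in\Sm[v^{\pm1}]$ has at least two monomials, then $\lim\overline N(r,1/f)/T(r)>0$.
\end{lemma}

\begin{proof}
Take a relation with as few monomials as possible and write it as $1+\sum a_\nu v^\nu=0$, with $\nu\ne0$ and $a_\nu\in\Sm^*$. Its derivative is a shorter relation, so every $a_\nu v^\nu$ is constant. This contradicts $v^\nu\notin\Sm$.

Now write $f=f_1+\dots+f_k$, with $k\ge2$, as the sum of its nonzero terms. They are linearly independent over $\C$, so their Wronskian is $c f_1\cdots f_k$ with $c=\det(f_j^{(i)}/f_j)\in\Sm^*$. The Wronskian is unchanged when $f_1$ is replaced by $f$. Expanding along that column gives
$$\frac{f_1}{f}=\sum_{i=0}^{k-1}c_i\,\frac{f^{(i)}}{f},\qquad c_i\in\Sm.$$
By \eqref{eq:lld}, $m(r,f_1/f)=o(T)$. The poles of $f^{(i)}/f$ have order at most $i$ and lie at zeros or poles of $f$, and $N(r,f)=o(T)$. Thus $T(r,f_1/f)\le(k-1)\overline N(r,1/f)+o(T)$. The same holds for $f_2$, whence
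$$T(r,f_1/f_2)\le2(k-1)\overline N(r,1/f)+o(T).$$
Since $f_1/f_2$ is not small, the assertion follows.
\end{proof}

\begin{lemma}\label{lem:gcd}
Let $f,g\in\Sm[v^{\pm1}]$ be nonzero and coprime. The counting function $\overline N_{f,g}(r)$ of their distinct common zeros is $o(T)$.
\end{lemma}

\begin{proof}
Fix a large integer $\ell$ and put $\Pi=\{0,\dots,\ell\}^\rho$. The ring $\Sm[v^{\pm1}]/(f,g)$ has dimension at most $\rho-2$, and is zero if $\rho=1$. Therefore, in the $\Sm$-span of the $v^\nu$ with $\nu\in\Pi$, the elements of the ideal $(f,g)$ form a subspace of codimension $c\le C_1\ell^{\rho-2}$, with $C_1$ independent of $\ell$. Let $\phi_1,\dots,\phi_p$ be a basis of this subspace, so that $p=(\ell+1)^\rho-c$. Its Wronskian $W$ is nonzero by Lemma \ref{lem:borel}.

By the Cauchy--Binet formula, $W$ is an $\Sm$-linear combination of the monomials $\prod_{\nu\in\Pi'}v^\nu$, where $\Pi'\subset\Pi$ has $p$ elements. So $W_0=W/\prod_{\nu\in\Pi}v^\nu$ is a Laurent polynomial in $v$ with exponents in $[-c\ell,0]^\rho$. It follows that
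$$N(r,1/W)=N(r,1/W_0)\le C_2\,c\ell\,T(r)+o(T),$$
with $C_2$ independent of $\ell$.

Write $\phi_i=a_if+b_ig$ with $a_i,b_i\in\Sm[v^{\pm1}]$. The poles of the $a_i$ and $b_i$ have counting function $o(T)$. At any other common zero $x_0$ of $f$ and $g$ we have $\phi_i=(x-x_0)\psi_i$, with $\psi_i$ holomorphic at $x_0$. Then $W=(x-x_0)^pW(\psi_1,\dots,\psi_p)$ vanishes to order at least $p$. Consequently
$$\lim\frac{\overline N_{f,g}(r)}{T(r)}\le\frac{C_2\,c\ell}{p}\le\frac{C_1C_2\,\ell^{\rho-1}}{(\ell+1)^\rho-C_1\ell^{\rho-2}},$$
and we let $\ell\to\infty$.
\end{proof}

\subsection{Density of the zeros}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
By Lemma \ref{lem:indep} we may identify $\C(X)[Y^{\pm1}]$ with $R[v^{\pm1}]$, where $R=\C(X)[u^m:m\in M]\subset\Sm$. Write $h_i=\sum a_\nu v^\nu$ with $a_\nu\in R$. Since $h_i'$ is small, Lemma \ref{lem:borel} gives $(a_\nu v^\nu)'=0$ for $\nu\ne0$, and hence $a_\nu=0$ for $\nu\ne0$. So $M$ contains the exponents of all the $\zeta_i$.

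As $P$ is irredundant and $\rk M<n$, the function $f=P(x,u)$ has at least two monomials in $v$. The elements $f$ and $g=Q(x,u)$ are coprime in $R[v^{\pm1}]$. They stay coprime over the fraction field of $R$, by Gauss's lemma, and then over its extension $\Sm$. By Lemmas \ref{lem:borel} and \ref{lem:gcd}, the counting function of the zeros of $f$ which are neither zeros nor poles of $g$ is not $o(T)$. There are therefore infinitely many of them.
\end{proof}

\begin{remark}\label{rem:redundant}
Irredundance cannot be dropped. For $\zeta_1=x$ and $\zeta_2=x^2/2\pi i$, every zero of $u_1-1$ is a zero of $u_2-1$.
\end{remark}

\section{Generic exponential points and extension of isomorphisms}\label{sec:extend}

An \emph{exponential point} of $\C^n\times(\C^*)^n$ is a point of the form $(z,e^z)$. The locus of a point over a field is the smallest subvariety over that field which contains the point.

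\begin{lemma}\label{lem:forms}
Let $A$ be tight, with basis $\xi_1,\dots,\xi_N$ modulo $K$, and put $d=d(A)$ and $E=K(\xi,e^\xi)$. Let $t_1,\dots,t_d$ be among the $\xi_i$. The matrix $(Dt_j)_{D\in\Der,\,j}$ has rank $d$ if and only if the differentials $dt_j$ and $\eta_i=d\xi_i-e^{-\xi_i}d(e^{\xi_i})$ form a basis of $\Omega_{E/K}$.
\end{lemma}

\begin{proof}
The rank is $d$ exactly when every $D\in\Der$ which kills $t$ also kills $\xi$. This holds if the forms are a basis, because every $D\in\Der$ annihilates the $\eta_i$.

Conversely, suppose that the rank is $d$ and that the forms are not a basis. As $\dim\Omega_{E/K}=N+d$, they are annihilated by a nonzero derivation $\partial$ of $E$ over $K$, which we extend to $\C$. Then $\partial t=0$ and $\partial\xi\ne0$, so $\partial\xi$ is not of the form $D\xi$ with $D\in\Der$. Now \eqref{eq:ax}, applied to $\Der\cup\{\partial\}$, gives $\td(E/K)\ge N+d+1$, a contradiction.
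\end{proof}

In the next two lemmas $A$ is tight, and $z\in\C^n$ is linearly independent modulo $A$, with equality in \eqref{eq:strong}. We are given an isomorphism $\sigma:A\to A'$ onto a tight space, and we extend it arbitrarily to a field isomorphism $L_A\to L_{A'}$. For an integer $q\ge1$ let $V_q$ be the locus of $(z/q,e^{z/q})$ over $L_A$, and let $V_q^\sigma$ be its conjugate. Both are irreducible of dimension $n$.

\begin{lemma}\label{lem:generic}
There is a nonempty Zariski open subset of $V_q^\sigma$ all of whose exponential points are generic in $V_q^\sigma$ over $L_{A'}$.
\end{lemma}

\begin{proof}
Replacing $z$ by $z/q$, we may assume $q=1$. Let $\alpha$ be a basis of $A$ modulo $K$, and put $\xi=(\alpha,z)\in\C^N$ and $E=K(\xi,e^\xi)$. Choose $t_1,\dots,t_d$ among the $\alpha_i$ such that $(Dt_j)$ has rank $d=d(A)$.

By Lemma \ref{lem:forms} for $A+\Q z$, there are derivations $\partial_1,\dots,\partial_d$ of $E$ over $K$ which annihilate the $\eta_i$ and satisfy $\partial_jt_l=\delta_{jl}$. Every $D\in\Der$ restricts on $E$ to $\sum_j(Dt_j)\partial_j$. Hence the common kernel of the $\partial_j$ is $K$. The condition on differentials in Lemma \ref{lem:forms} is preserved by $\sigma$. Applying that lemma to $A$ and then to $A'$, we find $D_1,\dots,D_d\in\Der$ with $D_j(\sigma t_l)=\delta_{jl}$.

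Let $S\subset E^N$ be spanned over $E$ by the vectors $\partial_{j_1}\cdots\partial_{j_k}\xi$ with $k\ge1$. It is stable under the $\partial_j$. The derivative of a vector of the reduced echelon basis of $S$ lies in $S$ and vanishes in all pivot positions, so it is zero. This basis therefore lies in $K^N$. A vector $m\in\Q^N$ orthogonal to it satisfies $\partial_j(m\cdot\xi)=0$ for all $j$, so $m\cdot\xi\in K$ and $m=0$.

Choose a nonzero $h\in K[\xi,e^{\pm\xi}]$ such that the ring $O=K[\xi,e^{\pm\xi},1/h]$ has three properties: it is stable under the $\partial_j$; the forms $\eta_i$ and $dt_j$ generate $\Omega_{O/K}$; and the vectors of the echelon basis are $O$-linear combinations of the vectors $\partial_{j_1}\cdots\partial_{j_k}\xi$. Substituting $(\sigma\alpha,e^{\sigma\alpha})$ for $(\alpha,e^\alpha)$ in $h$ gives a nonzero regular function on $V_1^\sigma$.

Let $(z',e^{z'})\in V_1^\sigma$ be a point where this function does not vanish, and put $\xi'=(\sigma\alpha,z')$. There is a $K$-homomorphism $\phi:O\to\C$ sending $(\xi,e^\xi)$ to $(\xi',e^{\xi'})$. The derivations $D_j\circ\phi$ and $\phi\circ\partial_j$ agree on the generators of $\Omega_{O/K}$, so they are equal.

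Suppose that $m\in\Q^N$ and $m\cdot\xi'\in K$. Applying the $D_j$ repeatedly gives $m\cdot\phi(\partial_{j_1}\cdots\partial_{j_k}\xi)=0$ for all $k\ge1$. Since $\phi$ fixes $K$, the vector $m$ is orthogonal to the echelon basis, and so $m=0$. Thus $z'$ is linearly independent modulo $A'$. By \eqref{eq:strong}, $(z',e^{z'})$ has transcendence degree at least $n=\dim V_1^\sigma$ over $L_{A'}$.
\end{proof}

The following is the Kummer-theoretic step of \cite{Zil05,BK18}, which is short because $K$ is algebraically closed.

\begin{lemma}\label{lem:kummer}
There is $q\ge1$, depending only on $A$ and $z$, with the following property. If $(z'/q,e^{z'/q})$ is generic in $V_q^\sigma$ over $L_{A'}$, then $A'+\Q z'$ is tight, and $\sigma|_{F_A}$ extends to an isomorphism $A+\Q z\to A'+\Q z'$ sending $z$ to $z'$.
\end{lemma}

\begin{proof}
Put $\xi=(\alpha,z)\in\C^N$ and $E=K(\xi,e^\xi)$ as before. The group $E^*/K^*$ is free abelian, since it embeds in the divisor group of a normal projective model. The group $\Lambda=\{\lambda\in\Q^N:e^{\lambda\cdot\xi}\in E\}$ embeds in it, so $\Lambda$ is a lattice. Choose $q$ with $q\Lambda\subset\Z^N$.

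If $\lambda\in\Lambda$ and $e^{\lambda\cdot\xi}$ is a $k$-th power in $E$, then $\lambda\in k\Lambda$, because $E$ contains all roots of unity. By Kummer theory, adjoining the $e^{\lambda\cdot\xi}$ with $\lambda\in k^{-1}\Lambda$ gives an extension of $E$ of degree $k^N$. Hence, for any two lattices $\Lambda_1\subset\Lambda_2$ containing $\Lambda$, the degree of the corresponding extension of fields is $[\Lambda_2:\Lambda_1]$. Since $F_A$ is the union of the fields $K(\alpha,e^{\alpha/ql})$, we obtain
$$[F_A(z,e^{z/qk}):F_A(z,e^{z/q})]=k^n\qquad(k\ge1).$$

Genericity gives an isomorphism $F_A(z,e^{z/q})\to F_{A'}(z',e^{z'/q})$ extending $\sigma|_{F_A}$. By the degree formula it extends, for every $k$, so as to send $e^{z/qk}$ to $e^{z'/qk}$. These extensions are compatible, and their union is the required isomorphism. The tuple $z'$ is linearly independent modulo $A'$, with equality in \eqref{eq:strong}, so $A'+\Q z'$ is tight.
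\end{proof}

\section{The isomorphism type of the closure}\label{sec:closure}

\begin{definition}
An extension $A\subset B$ of tight spaces is \emph{good} if $B\subset\cl(A)$ and every isomorphism of $A$ onto a tight space $A'$ extends to an isomorphism of $B$ onto a tight space contained in $\cl(A')$.
\end{definition}

A good extension of a good extension is good.

\subsection{Exponentials and logarithms}

\begin{lemma}\label{lem:elem}
Let $A$ be tight and $z\in\C\setminus A$. If $z\in L_A$ or $e^z\in L_A$, then $A+\Q z$ is a good extension of $A$.
\end{lemma}

\begin{proof}
Equality holds in \eqref{eq:strong}, and $z\in\cl(A)$. Let $\sigma$ and $q$ be as in Lemma \ref{lem:kummer}. It suffices to find an exponential point of $V_q^\sigma$ which is generic over $L_{A'}$ and has coordinates in $\cl(A')$.

If $z\in L_A$, put $z'=\sigma z\in L_{A'}\setminus A'$. By \eqref{eq:strong}, $e^{z'/q}$ is transcendental over $L_{A'}$, so $(z'/q,e^{z'/q})$ will do. If $e^z\in L_A$, then $V_q^\sigma=\C\times\{c\}$ with $c\in L_{A'}^*$. This line has infinitely many exponential points, all with coordinates in $\cl(A')$, and Lemma \ref{lem:generic} applies.
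\end{proof}

An extension obtained by finitely many such steps will be called \emph{elementary}. The sum of two elementary extensions of a tight space $B$ is elementary. Their union $\Omega_B$ is therefore an algebraically closed subfield of $\cl(B)$, closed under exponentials and logarithms.

\subsection{Adjoining an isolated solution}

\begin{proposition}\label{prop:step}
Let $B$ be tight, and let $b\in\C^s$ be an isolated solution of a system \eqref{eq:system} with constants and parameters in $B$. Then some good extension of $B$ contains the coordinates of $b$.
\end{proposition}

\begin{proof}
Write $\Omega=\Omega_B$, and denote the last term of the system by $P_0$. By Lemma \ref{lem:elem} we may assume $b\notin\Omega^s$. The locus $X$ of $b$ over $\Omega$ then has positive dimension. It is smooth at $b$, and the polynomials of the system vanish on it. Since $b$ is an isolated zero of $P_0|_X$, the variety $X$ is a curve. Put $k=\Omega(b)$, and identify $k$ with the field $\Omega(X)$ of rational functions; all of these are regular at $b$.

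A \emph{tower} is a tuple $z\in\C^n$, with $n\ge0$, which is linearly independent over $\Q$ modulo $\Omega$ and satisfies
$$z_i\in k[w_1^{\pm1},\dots,w_{i-1}^{\pm1}],\qquad w_i=e^{z_i}\qquad(1\le i\le n).$$
It is \emph{free} if $w_1,\dots,w_n$ are algebraically independent over $k$. If $z$ is a tower, so is $z/q$ for every integer $q\ge1$, and one is free if and only if the other is.

\smallskip\noindent\emph{Some tower is not free.} Suppose that all towers are free. For each tower we have $z_i=\zeta_i(w)$ for unique Laurent polynomials $\zeta_i$ over $k$. The recursion $u_i=\exp\zeta_i(x,u)$ defines germs of holomorphic functions on $X$ at $b$, with $u_i(b)=w_i$. Say that the tower represents the germs $p(x,u)$, for $p\in k[Y^{\pm1}]$. Represented germs stay represented when the tower is lengthened or divided by an integer.

Let $f=p(x,u)$ be represented. If $p(w)\notin\Omega+\Q z$, appending $p(w)$ gives a tower which represents $e^f$. Otherwise $p(w)=c+\sum q_iz_i$ with $c\in\Omega$ and $q_i\in\Q$. Freeness then gives $p=c+\sum q_i\zeta_i$, so $e^f$ is represented by $z/q$ for a common denominator $q$ of the $q_i$. By induction on subterms, some tower represents $P_0|_X$, say as $p(x,u)$. Then $p(w)=P_0(b)=0$, so $p=0$ by freeness. Thus $P_0$ vanishes on $X$ near $b$, a contradiction.

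\smallskip\noindent\emph{A shortest such tower is irredundant.} Let $z$ be a tower which is not free, of minimal length $n\ge1$. Then $w_1,\dots,w_{n-1}$ are algebraically independent over $k$. So the $\zeta_i$ are again unique, and they are linearly independent over $\Q$ modulo constants. The ideal of relations of $w$ in $k[Y^{\pm1}]$ is a prime of height one, generated by an irreducible $P$.

Suppose that a subgroup $M\subset\Z^n$ of rank $r<n$ contains the exponents of the $\zeta_i$ and the differences of the exponents of $P$. Choose a basis $m_1,\dots,m_r$ of $M$ adapted to the filtration by the subgroups $M\cap(\Z^i\times\{0\})$. If the last nonzero entry of $m_j$ is in position $i$, the exponents of $m_j\cdot\zeta$ lie in
$$M\cap(\Z^{i-1}\times\{0\})=\Z m_1+\dots+\Z m_{j-1}.$$
Hence $(m_1\cdot z,\dots,m_r\cdot z)$ is a tower. A monomial multiple of $P$ shows that it is not free, which contradicts the minimality of $n$. So $P$ is irredundant.

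\smallskip\noindent\emph{The extension.} Choose an elementary extension $A$ of $B$ such that $X$, the $\zeta_i$ and $P$ are defined over $L_A$. Then $\td(L_A(b,w)/L_A)=n$, so equality holds in \eqref{eq:strong}. Thus $A+\Q z$ is tight, and it lies in $\cl(B)$. We show that it is a good extension of $A$.

Let $q$ be given by Lemma \ref{lem:kummer}. The tower $z/q$ is also of minimal length among those which are not free. The locus of $(b,e^{z/q})$ over $\Omega$ equals its locus over $L_A$, both being irreducible of dimension $n$. So we may replace $z$ by $z/q$ and assume $q=1$.

Let $\sigma:A\to A'$ be an isomorphism onto a tight space, extended to $L_A$. The conjugate data $X^\sigma$, $\zeta^\sigma$, $P^\sigma$ satisfy the hypotheses of Theorem \ref{thm:dense}. Indeed, irredundance depends only on the exponents, and irreducibility persists over $\C$ because $L_{A'}$ is algebraically closed. Let $u$ now denote the functions on $X^\sigma$ defined by $\zeta^\sigma$.

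The rational map $(x,Y)\mapsto(\zeta^\sigma(x,Y),Y)$ sends the irreducible hypersurface of $X^\sigma\times(\C^*)^n$ defined over $\C(X^\sigma)$ by $P^\sigma$ dominantly to $V_1^\sigma$. By Theorem \ref{thm:dense}, the exponential points
\begin{equation}\label{eq:points}
\big(\zeta^\sigma(x,u(x)),\,u(x)\big),\qquad P^\sigma(x,u(x))=0,
\end{equation}
are Zariski dense in $V_1^\sigma$, even after finitely many $x$ are discarded.

Choose a polynomial $h$ over $L_{A'}$, nonzero on $X^\sigma$, which vanishes at the singular points and is a common denominator of the coefficients of $\zeta^\sigma$ and $P^\sigma$. On the smooth connected curve $\{(x,y):x\in X^\sigma,\ yh(x)=1\}$, the function $P^\sigma(x,u(x))$ is given by a term with constants in $L_{A'}$. It is not identically zero, by Lemma \ref{lem:indep}. Its zeros are thus isolated solutions of a system over $\cl(A')$, and the points \eqref{eq:points} with $h(x)\ne0$ have coordinates in $\cl(A')$.

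By Lemma \ref{lem:generic} one of these points is generic over $L_{A'}$, and Lemma \ref{lem:kummer} extends $\sigma$. Hence $A+\Q z$ is good over $A$.

Finally, $z_1$ is the value at $b$ of a nonconstant rational function on $X$ over $L_A$. So $b$ is algebraic over $F_{A+\Q z}$, and an elementary extension of $A+\Q z$ contains its coordinates.
\end{proof}

\subsection{Back and forth}

\begin{theorem}\label{thm:hom}
Every isomorphism $A\to A'$ of tight spaces extends to an isomorphism of exponential fields $\cl(A)\to\cl(A')$.
\end{theorem}

\begin{proof}
Let $F$ be the set of numbers $b$ such that every tight space containing $A$ has a good extension containing $b$. Then $A\subset F$. By transitivity, any finitely many elements of $F$ lie in one good extension of any given tight space containing $A$.

Proposition \ref{prop:step} now shows that $F$ contains the coordinates of every isolated solution of a system with constants and parameters in $F$. Sums, products and inverses are such solutions. So $F$ is a closed field, and $\cl(A)\subset F$. The same argument applies to $A'$.

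Consider the isomorphisms $B\to B'$ of tight spaces which extend the given one, with $B\subset\cl(A)$ and $B'\subset\cl(A')$. Each can be extended, within this family, so that its domain contains a prescribed element of $\cl(A)$. Applying the same argument to its inverse, we can also make its image contain a prescribed element of $\cl(A')$. Both fields are countable, so the union of a suitable chain of such maps is a bijection $\cl(A)\to\cl(A')$. It respects addition, multiplication and exponentiation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Since $t$ is $\ecl$-independent over $K$, the space $A=K+\Q t$ has $d(A)=d$. By \eqref{eq:ax}, the $2d$ numbers $t_j$ and $e^{t_j}$ are algebraically independent over $K$, so $A$ is tight. The same holds for $A'=K+\Q t'$. The assignments $t_j\mapsto t_j'$ and $e^{t_j/k}\mapsto e^{t_j'/k}$, for $k\ge1$, define an isomorphism $A\to A'$. Apply Theorem \ref{thm:hom}.
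\end{proof}

\section{Definable sets}\label{sec:definable}

\begin{lemma}\label{lem:abs}
Let $F$ be a closed field and $\varphi(x)$ a guarded formula with constants in $F$. For every tuple $a$ from $F$, the formula $\varphi(a)$ holds in $\C_{\exp}$ if and only if it holds in the exponential field $F$.
\end{lemma}

\begin{proof}
Atomic formulas and Boolean operations present no difficulty. The solutions of a guard with parameters in $F$ are isolated, so they lie in $F$. By induction it remains to show that a basic formula with a witness in $\C$ has one in $F$.

For $\exists y\,(\Sigma\wedge Q\ne0)$, take a regular point of the analytic set of witnesses. Near this point some of the coordinates $y_i$ form a chart of that set. Fixing them at nearby values in $\Q(i)$ adds polynomial equations to $\Sigma$. The new system has an isolated solution at which $Q\ne0$, and this solution lies in $F$.

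For a single quantifier, disjunctive normal form reduces us to the condition
\begin{equation}\label{eq:onevar}
P_1(a,y)=\dots=P_k(a,y)=0,\qquad Q(a,y)\ne0,
\end{equation}
in one unknown $y$. If some $P_i(a,\cdot)$ is not identically zero, all its zeros lie in $F$. Otherwise the set of witnesses is open and nonempty, so it meets $\Q(i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qm}]
Let $\varphi(x)$ be guarded, and let $K$ be the exponential-algebraic closure of its constants. For $a,a'\notin K$, Theorem \ref{thm:iso} and Lemma \ref{lem:abs} show that $\varphi(a)$ and $\varphi(a')$ are equivalent. So the set defined by $\varphi$, or its complement, is contained in $K$.

For formulas in two variable symbols $x$ and $y$ we use induction on the quantifier depth. It suffices to treat $\exists y\,\psi(x,y)$, where $\psi$ is a Boolean combination of atomic formulas and of formulas of smaller depth with at most one free variable. Put $\psi$ in disjunctive normal form, and move the conditions on $x$ alone outside the quantifier. By the induction hypothesis, we are left with the set $Z$ of those $a$ for which \eqref{eq:onevar} has a solution in a given countable or cocountable set $S$.

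Choose a countable $K=\ecl(K)$ containing the constants and whichever of $S$ and $\C\setminus S$ is countable. Let $a\in Z\setminus K$. We claim that \eqref{eq:onevar} has a solution in $S\cap\cl(K(a))$. This is clear if $S\subset K$, or if some $P_i(a,\cdot)$ is not identically zero. In the remaining case take $y=a+q$, with $q\in\Q$ chosen so that $Q(a,a+q)\ne0$.

For any $a'\notin K$, the isomorphism of Theorem \ref{thm:iso} fixes $K$, and so it preserves membership in $S$. Hence $a'\in Z$. Thus either $Z\subset K$ or $\C\setminus Z\subset K$.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem \ref{thm:qm} does not cover a system of two transcendental equations in two unknowns, unless the unknowns can be solved for one after the other. Section \ref{sec:zeros} works near a puncture of an algebraic curve, and a curve such as $\{e^x+e^y=1\}$ has no punctures. Images of zero curves of terms are the subject of a conjecture of Frank \cite[Conjecture 5.4]{Fra26}.

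\begin{problem}
Show that $\{g(x,y):F(x,y)=0\}$ is countable or cocountable for all terms $F$ and $g$. Theorem \ref{thm:qm} gives this when one of them is a polynomial.
\end{problem}

The proof of Proposition \ref{prop:step} never needs density for a redundant equation. Exponential-algebraic closedness does contain such statements, and they appear to be arithmetic in nature. Consider the variety parametrised by
$$z=(2it,\ t^2,\ w_2,\ 2\pi i\,w_3),\qquad w=\Big(\frac{1+it}{1-it},\ w_2,\ w_3,\ w_4\Big).$$
That conjecture predicts that its exponential points are Zariski dense, and this would answer the following question affirmatively.

\begin{problem}
Are there infinitely many roots $t$ of $\tan t=t$ for which $\exp(\exp(t^2))$ is not an integer?
\end{problem}

\end{document}
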